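\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Reduced arc rings of toric varieties via the Durfee identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

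\begin{abstract}
Dumanski, Feigin, Makedonskyi and Makhlin described the reduced arc rings of a family of toric varieties by induction on the dimension of the polytope. We give a short proof of their inductive theorem. After one extra generator is adjoined to the toric ring, the theorem becomes a comparison of two characters, and these agree by the Durfee rectangle identity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $P\subset\bR^n$ be a lattice polytope and let $R(P)$ be the algebra generated by the monomials $Y_\alpha=z^\alpha w$, $\alpha\in P\cap\bZ^n$. If every generator is replaced by a power series in $s$ and every relation by its coefficients, one obtains the arc ring $J^\infty(R(P))$. This ring has nilpotents already for the twisted cubic. One would like to know the relations and the graded character of its reduced quotient $J^\infty_\red(R(P))$.

For a segment both were found by Dumanski and Feigin \cite{DF} with the help of global Demazure modules. Dumanski, Feigin, Makedonskyi and Makhlin \cite{DFMM} then treated polytopes of arbitrary dimension. They showed that an affine map from a unit cube to $P$ gives quadratic relations in $J^\infty_\red(R(P))$. Their \emph{cube generating data} consists of a monomial order and of one such cube for each pair of lattice points. The data is \emph{strict} if the initial parts of the cube relations generate the whole initial ideal.

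A concave function $\zeta$ on $P$ defines a polytope $P^\zeta\subset\bR^{n+1}$ whose fibre over a lattice point $\alpha$ is a segment of length $\zeta(\alpha)$. The cubes can be lifted to $P^\zeta$ under a condition on $\zeta$ which we call admissibility. The main theorem of \cite{DFMM}, proved there in Subsection~4.3, is the following (the precise statement is Theorem~\ref{main}).

\begin{thm}\label{intromain}
If a cube generating data on $P$ is strict and $\zeta$ is admissible, then the lifted data on $P^\zeta$ is strict.
\end{thm}

\begin{cor}\label{introcor}
Let $P$ be a parallelepiped, a dilated standard simplex or a Hirzebruch trapezoid. Then the relations of $J^\infty_\red(R(P))$ are generated, as a differential ideal, by finitely many quadrics. The graded dual of the degree $L$ component of this ring is a free module over the symmetric polynomials in $L$ variables.
\end{cor}

The difficulty in Theorem~\ref{intromain} is to bound the reduced arc ring from below. In \cite{DFMM} each subquotient of the ring is dualized and written as the image of an intersection of kernels of specialization maps between rings of symmetric polynomials. A principal ideal is found inside this image by an induction based on supersymmetric polynomials \cite[Subsections 1.4, 3.2, 3.4 and 4.3]{DFMM}. We know of no other proof.

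Our purpose is to replace this part of the argument by a dimension count. Let $y$ be the variable of the new coordinate, and let $C$ be the algebra generated by $J^\infty_\red(R(P^\zeta))$ \emph{together with the coefficients of $y(s)$}. Each generator of $R(P^\zeta)$ is the lowest generator of its fibre times a power of $y$, so $C$ has a small and a large generating set. We estimate its character with each of them.
\begin{itemize}
\item The large set, with the cube relations and the relations $y\cdot Y_{(\alpha,a)}=Y_{(\alpha,a+1)}$, gives an upper bound.
\item The small set gives a lower bound: put $y(s)=1$ and use the hypothesis on $P$.
\item The two bounds coincide. One passes from the small set to the large set by adding lattice points one at a time, and each step is the Durfee rectangle identity.
\end{itemize}
So $C$ has no further relations, and neither does its subalgebra $J^\infty_\red(R(P^\zeta))$. We also obtain the cube relations from a single product formula, in place of the induction in \cite[Subsection 1.6]{DFMM}. No result of \cite{DFMM} is assumed. The only non-elementary input in the proof is Kolchin's irreducibility theorem, which the original proof uses as well.

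The definitions, the cube relations and the way cubes are lifted are due to \cite{DFMM}. The description of dual spaces by symmetric polynomials goes back to Feigin and Stoyanovsky \cite{FS}. The form in which we use the Durfee identity is a special case of the \emph{linking} of symmetric quivers of Ekholm, Kucharski and Longhi \cite{EKL}. The closest earlier argument is that of Dotsenko, Feigin, Kucharski and Reineke \cite[Section 3]{DFKR}. They adjoin a product of two generating series to the quadratic algebra of a quiver, and identify the associated graded algebra by comparing characters. Li and Milas \cite{LM,M} use identities of the same kind to match an upper bound for an arc algebra with the known character of a principal subspace; see also \cite{R} for a standard monomial interpretation of the identity. What we add is the auxiliary algebra $C$, for which a lower bound is immediate, and the observation that the exponents of \cite{DFMM} arise by repeated linking with~$y$.

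Section~\ref{prelim} fixes the notation. Section~\ref{sym} contains two lemmas on characters, and Section~\ref{cubes} treats the cube relations. Theorem~\ref{intromain} is proved in Section~\ref{inductive} and Corollary~\ref{introcor} in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

The field $\Bbbk$ is algebraically closed and has characteristic zero. We write $\bN=\{0,1,\dots\}$ and $(q)_k=(1-q)\cdots(1-q^k)$.

\subsection{Initial ideals}
For a finite set $V$ put
\[
\bJ_V=\Bbbk[X_v^{(j)}:v\in V,\ j\in\bN],\qquad X_v(s)=\sum_{j\ge0}X_v^{(j)}s^j .
\]
The $q$-degree of $X_v^{(j)}$ is $j$. For $\bar r\in\bN^V$ let $\bJ_V[\bar r]$ be the span of the monomials that have $r_v$ factors with subscript $v$, for each $v$.

A \emph{monomial order} is a total order $\prec$ on $\bN^V$ compatible with addition; we also regard it as an order on monomials in the $X_v$. The initial part $\In g$ of a nonzero $g\in\bJ_V$ is its nonzero component in $\bJ_V[\bar r]$ with the largest $\bar r$. The initial parts of the elements of an ideal $I$ span an ideal $\In I$, and $\bJ_V/\In I$ is the associated graded algebra $\gr_\prec(\bJ_V/I)$. We use two standard facts.
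\begin{itemize}
\item[(I1)] Monomials that are linearly independent modulo $\In I$ are linearly independent modulo $I$. (Take the initial part of a dependence.)
\item[(I2)] Suppose the variables are given weights such that the weight spaces of $\bJ_V$ are finite-dimensional and $I$ is homogeneous. Then $\bJ_V/I$ and $\bJ_V/\In I$ have the same character. (In each weight, $\In I$ is the associated graded space of $I$ for a finite filtration.)
\end{itemize}

\subsection{Arc rings of toric rings}
The arc ring $J^\infty(R)$ of a finitely generated $\Bbbk$-algebra $R$ represents the functor $A\mapsto\Hom(R,A[[s]])$. If $R$ has generators indexed by $V$, then $J^\infty(R)$ is the quotient of $\bJ_V$ by the coefficients of the relations of $R$ evaluated at the series $X_v(s)$. Its quotient by the nilradical is denoted $J^\infty_\red(R)$.

\begin{thm}[Kolchin \cite{K}; see {\cite[Theorem 3.3]{EM}}]
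If $R$ is a domain, then the nilradical of $J^\infty(R)$ is a prime ideal.
\end{thm}

Let $P$ be a lattice polytope, translated so that $P\subset\bR^n_{\ge0}$, and let $V=P\cap\bZ^n$. As above, $R(P)\subset\Bbbk[z_1,\dots,z_n,w]$ is generated by the $Y_\alpha=z^\alpha w$ with $\alpha\in V$. Denote by $I(P)$ the kernel of $\bJ_V\to J^\infty_\red(R(P))$. Put $\cL=\Bbbk[z_k^{(j)},w^{(j)}]$ and $Y_\alpha(s)=z(s)^\alpha w(s)\in\cL[[s]]$.

\begin{prop}\label{param}
The ideal $I(P)$ is the kernel of the map $\bJ_V\to\cL$, $X_\alpha(s)\mapsto Y_\alpha(s)$.
\end{prop}
\begin{proof}
The map factors through $J^\infty(R(P))$ and kills nilpotents. For the converse, let $M\subset\bZ^{n+1}$ be the lattice generated by the vectors $(\alpha,1)$, and let $f=\prod_\alpha X_\alpha^{(0)}$. A series is invertible exactly when its constant term is, so inverting $f$ turns $J^\infty(R(P))$ into $J^\infty(\Bbbk[M])$. In suitable bases of the two lattices the map $J^\infty(\Bbbk[M])\to J^\infty(\Bbbk[\bZ^{n+1}])$ has the form $u_k(s)\mapsto v_k(s)^{d_k}$ with $d_k\ge1$. It is injective, because the $j$th coefficient of $v_k(s)^{d_k}$ involves $v_k^{(j)}$ and no later variable. Hence any element of $J^\infty(R(P))$ that vanishes in $\cL$ is killed by a power of $f$. The nilradical is prime and does not contain $f$, so this element is nilpotent.
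\end{proof}

\section{Symmetric polynomials and characters}\label{sym}

\subsection{Quadratic ideals}
Let $\gamma:V\times V\to\bN$ be symmetric and zero on the diagonal; all functions denoted by $\gamma$ below have these two properties. Let $\cI_\gamma\subset\bJ_V$ be the ideal generated by the coefficients of the series
\[
X_u(s)\,\partial_s^kX_v(s),\qquad u,v\in V,\quad 0\le k<\gamma(u,v).
\]
Put
\[
\gamma(\bar r)=\sum_{\{u,v\}}\gamma(u,v)r_ur_v,\qquad
F_\gamma=\sum_{\bar r\in\bN^V}q^{\gamma(\bar r)}\prod_{v\in V}\frac{x_v^{r_v}}{(q)_{r_v}},
\]
where the first sum is over unordered pairs. Let $\Lambda_{\bar r}$ be the ring of polynomials in $t_{v,k}$, $v\in V$, $1\le k\le r_v$, that are symmetric in $t_{v,1},\dots,t_{v,r_v}$ for each $v$. It contains the element
\[
\Delta_{\bar r}=\prod_{\{u,v\}}\prod_{k,l}(t_{u,k}-t_{v,l})^{\gamma(u,v)},
\]
which is defined up to sign and has degree $\gamma(\bar r)$. Duals are graded duals with respect to the $q$-degree. The next lemma is well known (cf.\ \cite{FS} and \cite[Subsection 2.3]{DFMM}).

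\begin{lem}\label{dual}
One has $(\bJ_V/\cI_\gamma)[\bar r]^*\simeq\Delta_{\bar r}\Lambda_{\bar r}$. Consequently, if $X_v^{(j)}$ has weight $x_vq^j$, then $\ch(\bJ_V/\cI_\gamma)=F_\gamma$.
\end{lem}
\begin{proof}
Let $U=\prod_v\prod_{k=1}^{r_v}X_v(t_{v,k})$. The coefficients in $U$ of the monomials of $\bJ_V[\bar r]$ are the products of monomial symmetric polynomials, which form a basis of $\Lambda_{\bar r}$. So $\xi\mapsto\xi(U)$ is a graded isomorphism $\bJ_V[\bar r]^*\to\Lambda_{\bar r}$. The space $\cI_\gamma\cap\bJ_V[\bar r]$ is spanned by the coefficients of
\[
\partial^k_{t_{v,1}}U\big|_{t_{v,1}=t_{u,1}},\qquad r_u,r_v>0,\quad 0\le k<\gamma(u,v).
\]
Thus $\xi$ kills this space if and only if $\xi(U)$ is divisible by each $(t_{u,1}-t_{v,1})^{\gamma(u,v)}$. By symmetry this means that $\Delta_{\bar r}$ divides $\xi(U)$.
\end{proof}

\subsection{Linking}
The finite Durfee rectangle identity is
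\begin{equation}\label{durfee}
\frac1{(q)_a(q)_b}=\sum_{k=0}^{\min(a,b)}\frac{q^{(a-k)(b-k)}}{(q)_{a-k}(q)_{b-k}(q)_k}.
\end{equation}
We recall a classical proof (cf.\ \cite{vG}). Let $q=1/Q$ for a prime power $Q$, so that $|GL_a(\mathbb F_Q)|=Q^{a^2}(q)_a$. The $a\times b$ matrices of rank $k$ over $\mathbb F_Q$ form one orbit of $GL_a\times GL_b$, with stabilizer of order $|GL_k||GL_{a-k}||GL_{b-k}|Q^{k(a+b-2k)}$. Hence $(q)_a(q)_b$ times the $k$th summand in \eqref{durfee} is the proportion of matrices that have rank $k$. These proportions add up to $1$, so the two rational functions in \eqref{durfee} agree at infinitely many points.

Let $u\ne v$ be elements of $V$ with $\gamma(u,v)=0$. Following \cite{EKL}, to \emph{link} $u$ and $v$ is to pass to the function $\gamma'$ on $V\sqcup\{\diamond\}$ given by
\[
\gamma'(u,v)=1,\qquad \gamma'(\diamond,p)=\gamma(u,p)+\gamma(v,p)\quad(p\in V),
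\]
and equal to $\gamma$ on all other pairs.

\begin{lem}\label{link}
The substitution $x_\diamond=x_ux_v$ turns $F_{\gamma'}$ into $F_\gamma$.
\end{lem}
\begin{proof}
Given $\bar r\in\bN^V$ and $0\le k\le\min(r_u,r_v)$, define $\bar r'$ by subtracting $k$ from $r_u$ and $r_v$ and setting $r'_\diamond=k$. Every element of $\bN^{V\sqcup\{\diamond\}}$ arises exactly once in this way, and $\gamma'(\bar r')=\gamma(\bar r)+(r_u-k)(r_v-k)$. Now sum over $k$ using \eqref{durfee}.
\end{proof}

\section{Cube relations}\label{cubes}

\subsection{Cube generating data}
Let $V=P\cap\bZ^n$. For a finite sequence $(e_l)$ and a set $S$ of indices we write $e_S=\sum_{l\in S}e_l$, and $S^c$ is the complement of $S$.

\begin{dfn}[\cite{DFMM}]
A \emph{cube generating data} $(P,\prec,\gamma,\{e_l\})$ consists of a monomial order on $\bN^V$, a function $\gamma$ on $V\times V$, and integer vectors $e_l=e_l(\alpha,\beta)$, $1\le l\le\gamma(\alpha,\beta)+1$, for all $\alpha\ne\beta$ in $V$. These vectors are called edges and must satisfy:
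\begin{itemize}
\item[(C1)] $\sum_le_l=\beta-\alpha$ and $e_l(\beta,\alpha)=-e_l(\alpha,\beta)$;
\item[(C2)] $\alpha+e_S\in P$ for every $S$;
\item[(C3)] $X_{\alpha+e_S}X_{\beta-e_S}\prec X_\alpha X_\beta$ for every nonempty proper $S$.
\end{itemize}
The data is \emph{strict} if $\In I(P)=\cI_\gamma$.
\end{dfn}

Since $\beta-e_S=\alpha+e_{S^c}$, conditions (C2) and (C3) hold for $(\alpha,\beta)$ if and only if they hold for $(\beta,\alpha)$. Define
\[
W_{\alpha,\beta,k}(s)=\sum_{S\subset\{1,\dots,\gamma(\alpha,\beta)\}}(-1)^{|S|}X_{\alpha+e_S}(s)\,\partial_s^kX_{\beta-e_S}(s),\qquad 0\le k<\gamma(\alpha,\beta).
\]
Up to the numbering of the edges and a sign, these are the series of \cite{DFMM}.

\begin{lem}\label{cube}
For any cube generating data, the coefficients of $W_{\alpha,\beta,k}(s)$ lie in $I(P)$, and their initial parts are the coefficients of $X_\alpha(s)\partial_s^kX_\beta(s)$. In particular, $\cI_\gamma\subset\In I(P)$.
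\end{lem}
\begin{proof}
Over the fraction field of $\cL$ we have the identity of power series
\[
\sum_{S\subset\{1,\dots,\gamma(\alpha,\beta)\}}(-1)^{|S|}Y_{\alpha+e_S}(s)Y_{\beta-e_S}(t)
=Y_\alpha(s)Y_\beta(t)\prod_{l=1}^{\gamma(\alpha,\beta)}\left(1-\frac{z(s)^{e_l}}{z(t)^{e_l}}\right).
\]
Each factor of the product vanishes at $t=s$. Applying $\partial_t^k$ with $k<\gamma(\alpha,\beta)$ and setting $t=s$ therefore gives zero, and Proposition~\ref{param} yields the first claim. No $S$ in the sum contains the last index $\gamma(\alpha,\beta)+1$, so by (C3) the term $S=\varnothing$ is the initial one.
\end{proof}

\subsection{Consequences of strictness}
This subsection is needed only for Corollary~\ref{introcor}. Define derivations $D$ and $\delta_k$, $k\ge1$, of $\bJ_V$ by $DX_\alpha(s)=\partial_sX_\alpha(s)$ and $\delta_kX_\alpha(s)=s^kX_\alpha(s)$. An ideal is differential if it is preserved by $D$. The $\delta_k$ commute. They preserve $I(P)$, since they correspond to the derivations $w(s)\mapsto s^kw(s)$, $z_i(s)\mapsto0$ of $\cL$.

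\begin{prop}\label{conseq}
For a strict cube generating data the following hold.
\begin{itemize}
\item[(a)] $\gr_\prec J^\infty_\red(R(P))[\bar r]^*\simeq\Delta_{\bar r}\Lambda_{\bar r}$, and the character of $J^\infty_\red(R(P))$ is $F_\gamma$ with $x_\alpha$ equal to the torus weight of $Y_\alpha$.
\item[(b)] The quadrics $W_{\alpha,\beta,k}(0)$ generate $I(P)$ as a differential ideal.
\item[(c)] The dual of the degree $L$ component of $J^\infty_\red(R(P))$ is free over $\Bbbk[\delta_1,\dots,\delta_L]$.
\end{itemize}
\end{prop}
\begin{proof}
Part (a) follows from Lemma~\ref{dual} and (I2).

The coefficients of $W_{\alpha,\beta,k}(s)$ are the elements $D^jW_{\alpha,\beta,k}(0)/j!$. They generate an ideal $I'\subset I(P)$ with $\In I'\supset\cI_\gamma=\In I(P)$. By (I2) we get $I'=I(P)$, which is (b).

The module in (c) has a finite filtration with subquotients $\Delta_{\bar r}\Lambda_{\bar r}$, where $\sum r_\alpha=L$. The Leibniz rule applied to $U$ shows that $\delta_k$ acts on such a subquotient as multiplication by the $k$th power sum of all $L$ variables. Thus $\Bbbk[\delta_1,\dots,\delta_L]$ acts as the ring of symmetric polynomials. The full polynomial ring is free over this ring, hence so is its graded direct summand $\Lambda_{\bar r}$. An extension of free modules is free.
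\end{proof}

\section{The inductive theorem}\label{inductive}

\subsection{Lifting the cubes}
Fix a cube generating data on $P$ and a numbering $\alpha^1,\dots,\alpha^m$ of $V$. Let $\zeta:P\to\bR_{\ge0}$ be a concave function with integer values on $V$. The condition imposed on $\zeta$ in \cite{DFMM} is as follows.

\begin{dfn}
The function $\zeta$ is \emph{admissible} if for all $\alpha\ne\beta$ in $V$ with $\zeta(\alpha)\le\zeta(\beta)$ there are $f_1,\dots,f_{\gamma(\alpha,\beta)+1}\in\bN$ with sum $\zeta(\beta)-\zeta(\alpha)$ such that $\zeta(\alpha)+f_S\le\zeta(\alpha+e_S)$ for all $S$.
\end{dfn}

Assume that $\zeta$ is admissible. Put $\zeta_{\max}=\max_V\zeta$, $h=\zeta_{\max}-\zeta$ and $h_i=h(\alpha^i)$. The polytope $P^\zeta$ is the convex hull of $P\times\{\zeta_{\max}\}$ and the points $(\alpha^i,h_i)$. We abbreviate $(\alpha^i,a)$ to $(i,a)$ and call it the point of height $a$ in column $i$. Since $h$ is convex, the set of lattice points of $P^\zeta$ is
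\[
V^\zeta=\{(i,a):1\le i\le m,\ h_i\le a\le\zeta_{\max}\}.
\]
Order it by setting $(i,a)<(j,b)$ if $a<b$, or if $a=b$ and $i<j$.

For $\bar r\in\bN^{V^\zeta}$ let $\pr(\bar r)\in\bN^V$ be the vector of column sums. We set $\bar r\prec^\zeta\bar r'$ if $\pr(\bar r)\prec\pr(\bar r')$, or if the projections are equal and $r_p<r'_p$ for the smallest $p$ at which $\bar r$ and $\bar r'$ differ. This is a monomial order.

For $p=(i,a)<v=(j,b)$ put
\begin{equation}\label{kappa}
\varkappa(p,v)=\#\{(j,d)\in V^\zeta:p<(j,d)<v\},\qquad
\gamma^\zeta(p,v)=\gamma(\alpha^i,\alpha^j)+\varkappa(p,v).
\end{equation}
Both functions are extended symmetrically and by zero on the diagonal.

It remains to define the edges for the pair $p<v$. Write $e_l=e_l(\alpha^i,\alpha^j)$; for $i=j$ this means the single vector $e_1=0$. If $h_i\le h_j$, admissibility for the pair $(\alpha^j,\alpha^i)$ gives numbers $f_l\in\bN$ (we take $f_1=0$ when $i=j$) with
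\begin{equation}\label{floor}
\sum_lf_l=h_j-h_i,\qquad h(\alpha^i+e_S)\le h_j-f_{S^c}\quad\text{for all }S.
\end{equation}
Exchanging $i$ and $j$ if necessary, we see that $h(\alpha^i+e_S)\le\max(h_i,h_j)$ in all cases.

Let $c=b-\varkappa(p,v)$, so that $(j,c)$ is the lowest point of column $j$ that exceeds $p$. In particular $c\ge a$. Choose any $g_l\in\bN$ with
\[
\sum_lg_l=c-a,\qquad\text{and with $g_l\le f_l$ for all $l$ in the case $h_j>a$.}
\]
This is possible, since $h_j>a$ implies $c=h_j$ and $c-a\le h_j-h_i$. The edges $e^\zeta_l(p,v)$ are the vectors $(e_l,g_l)$ followed by $\varkappa(p,v)$ copies of the vertical vector $(0,1)$. We put $e_l^\zeta(v,p)=-e_l^\zeta(p,v)$.

\begin{rem}
For $i\ne j$ the number $\varkappa(p,v)$ is $b-h_j$ if $h_j>a$. Otherwise it is $b-a$ for $i<j$ and $b-a-1$ for $i>j$. Two points of the same column are joined by $b-a$ vertical edges. So the data of \cite[Subsection 4.3]{DFMM} is an instance of the above: there the sum $c-a$ is placed in the last $g_l$ as far as the constraints allow. Two conventions need a comment. In \cite{DFMM} the function $\zeta$ is called convex, in the sense that the region under its graph is convex. The inequality in (C3) is printed in the opposite direction in the arXiv version of that paper, but it is used as here, with $X_\alpha X_\beta$ as the initial term.
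\end{rem}

\begin{lem}\label{lift}
$(P^\zeta,\prec^\zeta,\gamma^\zeta,\{e^\zeta_l\})$ is a cube generating data.
\end{lem}
\begin{proof}
Condition (C1) is clear. Take the subset of edges that consists of the $(e_l,g_l)$ with $l\in S$ and of $k$ vertical edges. The corresponding vertex lies over $\alpha^i+e_S$, and its height is between $a+g_S$ and $b\le\zeta_{\max}$. If $h_j\le a$, then $h(\alpha^i+e_S)\le\max(h_i,h_j)\le a$. If $h_j>a$, then \eqref{floor} gives $h(\alpha^i+e_S)\le h_j-g_{S^c}=a+g_S$. This proves (C2).

If $S$ is nonempty and proper, (C3) follows by projection from (C3) for $P$. Otherwise, as complementary subsets give the same monomial, we may assume that $S=\varnothing$ and $1\le k\le b-c$. The monomial is then $X_{(i,a+k)}X_{(j,b-k)}$. It has the same projection as $X_pX_v$, and both of its subscripts exceed $p$. Hence it is smaller than $X_pX_v$.
\end{proof}

\subsection{Strictness}

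\begin{thm}\label{main}
Let $(P,\prec,\gamma,\{e_l\})$ be a strict cube generating data and let $\zeta$ be admissible. Then $(P^\zeta,\prec^\zeta,\gamma^\zeta,\{e^\zeta_l\})$ is a strict cube generating data.
\end{thm}
\begin{proof}
Write $y$ for $z_{n+1}$ and $\Bbbk[\mathbf y]$ for $\Bbbk[y^{(0)},y^{(1)},\dots]$. Put $V^+=V^\zeta\sqcup\{*\}$ and consider the homomorphism
\[
\pi:\bJ_{V^+}\to\cL\otimes\Bbbk[\mathbf y],\qquad
X_{(i,a)}(s)\mapsto Y_{\alpha^i}(s)y(s)^a,\quad X_*(s)\mapsto y(s).
\]
Let $C$ be its image and $I^+$ its kernel. By Proposition~\ref{param}, $I(P^\zeta)=I^+\cap\bJ_{V^\zeta}$. Extend $\prec^\zeta$ to $\bN^{V^+}$ by using $r_*$ to break ties. Extend $\gamma^\zeta$ to a function $\gamma^+$ on $V^+$ by
\[
\gamma^+(*,(i,a))=1\ \text{ if }a<\zeta_{\max},\qquad \gamma^+(*,(i,\zeta_{\max}))=0.
\]

Let $V_0\subset V^+$ consist of $*$ and the bottom points $(i,h_i)$. The function $\varkappa$ vanishes on pairs of bottom points, so on them $\gamma^\zeta$ is a copy of $\gamma$. Let $\gamma_0$ be this copy, extended to $V_0$ by $\gamma_0(*,\cdot)=0$.

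We give $X_v^{(j)}$ the weight $x_vq^j$, where from now on
\[
x_{(i,a)}=\theta\tau^a,\qquad x_*=\tau .
\]
The weight spaces of $\bJ_{V^+}$ are finite-dimensional. The ideal $I^+$ is homogeneous, since $\theta$ and $\tau$ record the degrees in $w$ and $y$. We shall prove the coefficientwise relations
\begin{equation}\label{squeeze}
F_{\gamma_0}\le\ch C\le F_{\gamma^+}=F_{\gamma_0}.
\end{equation}

\smallskip
\emph{The upper bound.} For $a<\zeta_{\max}$ the coefficients of $X_*(s)X_{(i,a)}(s)-X_{(i,a+1)}(s)$ lie in $I^+$. The two terms have the same projection and $(i,a)<(i,a+1)$, so the first term is the initial one. Together with Lemmas~\ref{cube} and~\ref{lift} this gives
\begin{equation}\label{incl}
\cI_{\gamma^+}\subset\In I^+ .
\end{equation}
By (I2) and Lemma~\ref{dual}, $\ch C\le F_{\gamma^+}$, and equality holds only if \eqref{incl} is an equality.

\smallskip
\emph{The lower bound.} Choose a set $B$ of monomials that is a basis of $\bJ_V/\cI_\gamma$. By strictness, (I1) and Proposition~\ref{param}, their images in $\cL$ are linearly independent. For $\mu\in B$ let $\tilde\mu\in\bJ_{V_0}$ be obtained from $\mu$ by replacing each subscript $\alpha^i$ with $(i,h_i)$. Substituting $y(s)=1$ in $\pi(\tilde\mu)$ gives back the image of $\mu$.

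Expand finitely many of the $\pi(\tilde\mu)$ in a basis of $\cL$. The coefficients form the rows of a matrix over $\Bbbk[\mathbf y]$. These rows are independent at the point $y(s)=1$, so some maximal minor is a nonzero polynomial. Hence the $\pi(\tilde\mu)$ are linearly independent over $\Bbbk[\mathbf y]$. By Lemma~\ref{dual}, the free $\Bbbk[\mathbf y]$-submodule of $C$ that they generate has character $F_{\gamma_0}$.

\smallskip
\emph{The bounds agree.} Let $u_1<\dots<u_N$ be the points of $V^\zeta$ of height less than $\zeta_{\max}$; they form an initial segment of $V^\zeta$. Write $u^+$ for the point directly above $u$, and put $V_k=V_0\cup\{u_1^+,\dots,u_k^+\}$. Let $\gamma_k$ be the function on $V_k$ that agrees with $\gamma^\zeta$ on lattice points and satisfies
\[
\gamma_k(*,p)=1\ \text{ for }p\in\{u_1,\dots,u_k\},\qquad\gamma_k(*,p)=0\ \text{ otherwise}.
\]
Then $V_N=V^+$ and $\gamma_N=\gamma^+$. We claim that $\gamma_k$ is obtained from $\gamma_{k-1}$ by linking $u=u_k$ and $*$, with $\diamond=u^+$. Since $x_{u^+}=x_ux_*$, Lemma~\ref{link} then gives $F_{\gamma_0}=F_{\gamma_1}=\dots=F_{\gamma^+}$.

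The point $u$ lies in $V_{k-1}$, because it is a bottom point or equals $u_l^+$ with $l<k$. The values $\gamma_{k-1}(*,u)=0$, $\gamma_k(*,u)=1$ and $\gamma_k(*,u^+)=0$ are as required. As $u$ and $u^+$ are in the same column, it remains to check that for every lattice point $p\in V_{k-1}$
\[
\varkappa(p,u^+)=\varkappa(p,u)+1\ \text{ if }p<u,\qquad
\varkappa(p,u^+)=\varkappa(p,u)\ \text{ if }p\ge u .
\]
The first equality is clear from \eqref{kappa}: the one additional point counted is $u$. In the second equality both sides are zero. Indeed, a point counted by either side would exceed $u$ and would lie under a point of $V_k$ in its column. But every point lying under a point of $V_k$ is at most $u$. This proves the claim, and with it \eqref{squeeze}.

\smallskip
It follows that \eqref{incl} is an equality. Therefore
\[
\In I(P^\zeta)\subset\In I^+\cap\bJ_{V^\zeta}=\cI_{\gamma^+}\cap\bJ_{V^\zeta}=\cI_{\gamma^\zeta},
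\]
where the last equality is seen by setting $X_*(s)=0$. The opposite inclusion is Lemma~\ref{cube}.
\end{proof}

\begin{example}
Let $P$ be a point and $\zeta=1$. Then $C=\Bbbk[w^{(j)},y^{(j)}]$, the small generating set is $w,y$, and the large one is $w,wy,y$. The equality $F_{\gamma_0}=F_{\gamma^+}$ is exactly \eqref{durfee}.
\end{example}

\begin{rem}
The proof does not use normality. If $P$ is normal, then under the hypotheses of Theorem~\ref{main} so is $P^\zeta$, and $R(P^\zeta)$ is the full semigroup ring of the cone over $P^\zeta$. Indeed, in $q$-degree zero the theorem says that the toric ideal of $P^\zeta$ has a squarefree initial ideal. A homogeneous toric ideal with this property defines a normal ring \cite[Proposition 13.15]{St}. Moreover, unless $\zeta_{\max}=0$, the vectors $(v,1)$ with $v\in V^\zeta$ generate the lattice $M\oplus\bZ$, where $M$ is as in Proposition~\ref{param}. This lattice is saturated because $M$ is.
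\end{rem}

\section{Examples}\label{examples}

\subsection{Functions of the last coordinate}
Call a cube generating data \emph{monotone} if, for each pair of points, the last coordinates of the edges are all nonnegative or all nonpositive. The data constructed on $P^\zeta$ is always monotone. The following observation is made in \cite[Subsection 4.3]{DFMM}.

\begin{lem}\label{last}
Suppose the data on $P$ is monotone. Let $\zeta(\alpha)=\phi(\alpha_n)$ be a nonnegative concave function of the last coordinate with integer values on $V$. Then $\zeta$ is admissible.
\end{lem}
\begin{proof}
Let $\zeta(\alpha)\le\zeta(\beta)$. Write the last coordinate of $e_l(\alpha,\beta)$ as $\varepsilon\lambda_l$ with $\varepsilon=\pm1$ and all $\lambda_l\ge0$. The function
\[
\psi(t)=\min\bigl(\phi(\alpha_n+\varepsilon t),\zeta(\beta)\bigr)-\zeta(\alpha),\qquad 0\le t\le\textstyle\sum_l\lambda_l,
\]
is concave, vanishes at $0$ and attains its maximum $\zeta(\beta)-\zeta(\alpha)$ at the right endpoint. So it is nondecreasing, and the integers
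\[
f_l=\psi(\lambda_1+\dots+\lambda_l)-\psi(\lambda_1+\dots+\lambda_{l-1})
\]
are nonnegative and have the required sum. Concavity gives $f_l\le\psi(t+\lambda_l)-\psi(t)$ for $t=\lambda_{S\cap\{1,\dots,l-1\}}$. Summing over $l\in S$ we get $f_S\le\psi(\lambda_S)\le\zeta(\alpha+e_S)-\zeta(\alpha)$.
\end{proof}

\subsection{Segments and polygons}
A point has arc ring $\Bbbk[w^{(j)}]$, so its empty data is strict, and every constant $\zeta=d\in\bN$ is admissible. Theorem~\ref{main} gives a strict monotone data on $[0,d]$ with $\gamma(a,b)=b-a-1$ for $a<b$. This is the Veronese curve of \cite{DF}.

By Lemma~\ref{last}, every nonnegative concave function on $[0,d]$ with integer values at integer points is then admissible. We obtain strict data on all the polygons considered in \cite[Subsection 4.2]{DFMM}. The affine functions $\zeta(t)=b+kt$ give the Hirzebruch trapezoids.

\subsection{Parallelepipeds and simplices}
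The parallelepiped $[0,d_1]\times\dots\times[0,d_{n+1}]$ is $P^\zeta$ for $P=[0,d_1]\times\dots\times[0,d_n]$ and the constant function $\zeta=d_{n+1}$. The simplex $\{0\le\alpha_1\le\dots\le\alpha_{n+1}\le d\}$ is $P^\zeta$ for $P=\{0\le\alpha_1\le\dots\le\alpha_n\le d\}$ and $\zeta=d-\alpha_n$. By Lemma~\ref{last}, Theorem~\ref{main} and induction on $n$, all these polytopes carry strict data. Corollary~\ref{introcor} now follows from Proposition~\ref{conseq}.

\end{document}
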